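\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\av}[1]{\langle #1\rangle}
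\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\title{The nonequilibrium free energy of a harmonic chain\\ with velocity flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the stationary state of a harmonic chain, pinned or not, whose ends are kept at different temperatures and whose velocities change sign at random times. Macroscopic fluctuation theory predicts a nonlocal variational formula for the generating function of the energy profile. We prove this formula for every flip rate and every coupling to the baths. We also obtain the large-deviation cost of all continuous profiles close to the linear one, and local thermal equilibrium in a spatially averaged form. The method comes from speckle imaging. The flips are viewed as a random medium, the Gaussian summation rule expresses the energy statistics through the field covariance, and a closed fourth-order moment equation shows that this covariance is self-averaging.
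\end{abstract}

\noindent{\it Keywords}: Heat conduction, large deviations, random media, fourth-order moments.

\section{Introduction}

A system that carries a steady heat current is not described by a Gibbs measure, and no general formula gives its fluctuations. For diffusive systems, macroscopic fluctuation theory \cite{mft} predicts that the free energy is replaced by a nonlocal functional of the profile. This has been established for the exclusion process \cite{dls,bg} and for an integrable model of energy exchange \cite{cffgr}. For heat conduction the functional was derived in \cite{bgl}, in the setting of the model of \cite{kmp}. In all these examples the dynamics is purely stochastic.

The standard test case with Newtonian dynamics is the harmonic chain with velocity flips. Without flips the chain conducts ballistically \cite{rll}. With flips its second-order moments solve closed equations, from which Fourier's law follows for the mean current and the mean profile \cite{bll,dvl,bo,klo}. The hydrodynamic limit of the unpinned chain on a ring is proved in \cite{simon}. Bernardin, Kannan, Lebowitz and Lukkarinen \cite{bkll} studied the fluctuations of the stationary state by heuristic macroscopic arguments, which lead to the functional of \cite{bgl}. To our knowledge this prediction has not been proved. There are two obstacles. The noise only changes signs, so its Dirichlet form does not move energy. Moreover, the quantities to be controlled at the exponential scale are quartic in unbounded variables.

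In \cite{gs18} Garnier and S\o lna analyzed an imaging method based on speckle intensity correlations. Their argument has three parts. The Gaussian summation rule turns the intensity covariance into a squared field covariance. A closed equation for the fourth-order moment of the field justifies this rule (see also \cite{gs16}). Finally, averaging over many speckle spots removes the dependence on the particular medium.

In this paper we apply this scheme to the chain and we prove the predicted formula for the generating function (Theorem \ref{thm:main}). The medium is the set of flip times and the intensity is the local energy. Given the medium, the field is exactly Gaussian and its covariance is a bounded matrix, which removes the second obstacle. The fourth-order moment equation then shows that this matrix is locally that of a Gibbs measure, outside an event of superexponentially small probability. This removes the first obstacle.

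Several other ingredients are borrowed. The representation as a mixture of Gaussians appears in \cite{bkll,simon}, and the decomposition of the current in \cite{bo,bkll}. Section \ref{sec:self} plays the role of the ergodic theorem of \cite{ffl} and of the superexponential estimate of \cite{kov}. The $H^{-1}$ estimate is in the spirit of \cite{cy}. The linearization of the macroscopic equations by a heat equation is from \cite{mft,bgl}, and the logistic change of variable is from the exclusion process \cite{mft}. A related link between a random covariance matrix and a nonequilibrium free energy is known for the quantum exclusion process \cite{bj,bbbh}.

Section \ref{sec:gen} describes the chain and states the conjecture. Section \ref{sec:gauss} presents the conditionally Gaussian model. Self-averaging is proved in Section \ref{sec:self}, and the diffusive regime is analyzed in Section \ref{sec:diff}, which ends with the main result. Section \ref{sec:con} discusses its meaning and its limits.

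\section{The energy generating function}
\label{sec:gen}

The chain has $N$ unit masses, with positions $q_x$ and velocities $p_x$, and a pinning frequency $\nu\ge0$. We set
\[
r_x=q_{x+1}-q_x\quad(1\le x\le N-1),\qquad r_0=r_N=0,\qquad s_x=\nu q_x .
\]
The state is $z=(p,r,s)\in\mathbb{R}^{3N-1}$. It evolves according to
\begin{equation}
\label{eq:dyn}
\dot p_x=r_x-r_{x-1}-\nu s_x,\qquad \dot r_x=p_{x+1}-p_x,\qquad \dot s_x=\nu p_x ,
\end{equation}
with two modifications. The Langevin terms $-\kappa p_1+\sqrt{2\kappa T_-}\,\dot W_-$ and $-\kappa p_N+\sqrt{2\kappa T_+}\,\dot W_+$ are added to $\dot p_1$ and $\dot p_N$, where $\dot W_\pm$ are independent white noises. In addition, each $p_x$ changes sign at the times of an independent Poisson process of rate $\gamma$. The parameters $\gamma,\kappa>0$ and $0<T_-<T_+$ are fixed. We denote by $\PP$ and $\EE$ the stationary probability and expectation (see Proposition \ref{prop:mix}).

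Let $n=N-1$, $u_x=(x-1)/n$ and $\bar T(u)=T_-+(T_+-T_-)u$. A function on $[0,1]$ is identified with the sequence of its values at the points $u_x$. The local and the weighted energies are
\[
e_x=\tfrac12p_x^2+\tfrac12s_x^2+\tfrac14(r_{x-1}^2+r_x^2),\qquad H(a)=\sum_{x=1}^Na_xe_x .
\]
The predicted probability of an energy profile $\rho$ is $e^{-NI(\rho)}$, with
\begin{equation}
\label{eq:I}
I(\rho)=\inf_\theta\int_0^1\Big(\frac\rho\theta-1-\log\frac\rho\theta-\log\frac{\theta'}{T_+-T_-}\Big)du .
\end{equation}
Here and below $\theta$ ranges over the $C^1$ functions with $\theta'>0$, $\theta(0)=T_-$ and $\theta(1)=T_+$. Taking the Legendre transform gives the following form of the prediction.

\begin{conjecture}
\label{conj}
Let $\cU=\{\lambda\in C[0,1]:\max\lambda<1/T_+\}$. For every $\lambda\in\cU$,
\begin{equation}
\label{eq:P}
\lim_{N\to\infty}\frac1N\log\EE\big[e^{H(\lambda)}\big]=\cP(\lambda):=\sup_\theta\int_0^1\Big(\log\frac{\theta'}{T_+-T_-}-\log(1-\lambda\theta)\Big)du .
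\end{equation}
\end{conjecture}

The bound $1/T_+$ is the natural one, because beyond it $1-\lambda\theta$ vanishes for some admissible $\theta$. Note that $\cP$ does not depend on $\gamma$, $\kappa$ or $\nu$. To evaluate the left-hand side we need all the moments of the energies, and we explain next how they reduce to a single random matrix.

\section{The conditionally Gaussian model}
\label{sec:gauss}

\subsection{The random linear equation}

Let $\bp_x,\br_x,\bs_x$ be the coordinate vectors, with $\br_0=\br_N=0$, and let $v\wedge v'=vv'^T-v'v^T$. System \eqref{eq:dyn} reads $\dot z=Az$, where
\[
A=\sum_x\bb_x\wedge\bp_x,\qquad \bb_x=\br_{x-1}-\br_x+\nu\bs_x .
\]
The state belongs to $\cH=\mathrm{span}\{\bp_x,\bb_x\}$, and $\Pi$ is the orthogonal projection on $\cH$. We also set
\[
S_y=1-2\bp_y\bp_y^T,\quad \Gamma=\bp_1\bp_1^T+\bp_N\bp_N^T,\quad \bT=T_-\bp_1\bp_1^T+T_+\bp_N\bp_N^T,\quad A_\kappa=A-\kappa\Gamma .
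\]
All these matrices commute with $\Pi$.

\begin{prop}
\label{prop:mix}
There is a unique stationary law. Given the flips, the stationary state $z(t)$ is a centered Gaussian vector. Its covariance $C(t)$ is a stationary process, adapted to the flips, and $T_-\Pi\le C\le T_+\Pi$. It jumps to $S_yCS_y$ when $p_y$ flips, and between flips
\begin{equation}
\label{eq:C}
\dot C=A_\kappa C+CA_\kappa^T+2\kappa\bT .
\end{equation}
\end{prop}

\begin{proof}
Let $\Phi(t,t')$ be the propagator on $\cH$ of $\dot z=A_\kappa z$ with the flips. It is a contraction, and we claim that $\|e^{A_\kappa}\|<1$ on $\cH$. If $|z|$ is constant on a unit interval without flips, then $p_1\equiv0$ there. If $p_1,\dots,p_x\equiv0$, then \eqref{eq:dyn} shows that $r_x$ is constant, so $p_{x+1}\equiv0$. Hence $z$ is orthogonal to all the $\bp_x$ and $\bb_x$, and $z=0$.

Unit intervals without flips occur infinitely often, so $\Phi(t,t')\to0$ almost surely as $t'\to-\infty$. The stationary solution is therefore unique. Given the flips it is a Wiener integral, with covariance $C(t)=2\kappa\int_{-\infty}^t\Phi\bT\Phi^Tdt'$. Since $\partial_{t'}(\Phi\Pi\Phi^T)=2\kappa\Phi\Gamma\Phi^T$ and $T_-\Gamma\le\bT\le T_+\Gamma$, the bounds follow.
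\end{proof}

We use the same letters for the infinite chain. Its operators act on $\ell^2(\mathcal I)$, with $\mathcal I=\ZZ\times\{p,r,s\}$, and $\Pi_\infty$ is the projection on the closed span of the $\bp_x,\bb_x$. This span is the orthogonal complement of the vectors $\bn_x=\nu\br_x-\bs_{x+1}+\bs_x$. The Gibbs measure at temperature $T$ is the centered Gaussian law with covariance $T\Pi_\infty$.

If $\nu=0$, then $\Pi$ is the projection on the $(p,r)$ coordinates. If $\nu>0$, the Gram matrix of the $\bb_x$ is $\nu^2-\Delta$ with Neumann conditions, whose inverse decays exponentially, uniformly in $N$. In both cases the entries of $\Pi$ converge to those of $\Pi_\infty$ far from the ends. Moreover, for $v\in\{\bp_1,\br_1,\bs_1\}$,
\begin{equation}
\label{eq:loc}
\Pi v=\sum_x(c_x\bp_x+c'_x\bb_x),\qquad |c_x|+|c_x'|\le Ke^{-x/K}.
\end{equation}
Throughout, $K$ denotes a constant independent of $N$.

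\subsection{The Gaussian summation rule}

A quadratic form is written $f(z)=\frac12z\cdot\hat fz$ with $\hat f$ symmetric. For a symmetric matrix $X$ we set $\av f_X=\frac12\tr(\hat fX)$ and $X_x=\bp_x\cdot X\bp_x$. Given the flips, the covariance of two quadratic forms $f,g$ is $\frac12\tr(\hat fC\hat gC)$. The same rule, summed to all orders, gives
\begin{equation}
\label{eq:det}
\log\EE\big[e^{f}\,\big|\,\mathrm{flips}\big]=-\tfrac12\log\det(1-\hat fC)
\end{equation}
when $C^{1/2}\hat fC^{1/2}<1$. The derivative of \eqref{eq:det} in the direction $g$ is $\av g_G$, where
\[
G=G(C,\hat f)=C(1-\hat fC)^{-1}=C+G\hat fC
\]
is the covariance of the tilted Gaussian law. It is symmetric and $G=\Pi G\Pi$.

Let $f$ depend on time. Between flips, $\dot G=(1+G\hat f)\dot C(1+\hat fG)+G(\partial_t\hat f)G$, that is,
\begin{equation}
\label{eq:G}
\dot G=A_\kappa G+GA_\kappa^T+G(\partial_t\hat f+\hat fA_\kappa+A_\kappa^T\hat f)G+2\kappa(1+G\hat f)\bT(1+\hat fG).
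\end{equation}
When $p_y$ flips, $G$ jumps to $S_yG(C,S_y\hat fS_y)S_y$.

\subsection{The corrected energy}

The generator of the chain is $\cL=\cL_0+\gamma\sum_y\delta_y$, where $\delta_yf=f\circ S_y-f$ and $\cL_0$ is the generator without flips. We write $\nabla a_x=a_{x+1}-a_x$ and $\Delta a_x=\nabla a_x-\nabla a_{x-1}$, and we introduce
\[
h_x=(p_x+p_{x+1})r_x,\qquad \phi_x=p_x^2+r_{x-1}r_x-s_x^2,
\]
\[
\psi_-=\phi_1+\kappa p_1r_1,\qquad \psi_+=\phi_N-\kappa p_Nr_{N-1}.
\]

\begin{lemma}
\label{lem:Q}
For a sequence with $a_1=a_N=0$, let $Q(a)=H(a)-\frac1{4\gamma}\sum_{x=1}^{N-1}\nabla a_x\,h_x$. Then, on $\cH$,
\begin{align}
\label{eq:LQ}
\cL Q(a)&=\frac1{4\gamma}\Big(\sum_{x=2}^{N-1}\Delta a_x\,\phi_x+\nabla a_1\,\psi_--\nabla a_{N-1}\,\psi_+\Big),\\
\label{eq:dQ}
\delta_yQ(a)&=\frac1{2\gamma}\,p_y\,(\nabla a_{y-1}\,r_{y-1}+\nabla a_y\,r_y).
\end{align}
\end{lemma}

\begin{proof}
Under \eqref{eq:dyn} we have $\dot e_x=\frac12(h_x-h_{x-1})$, with $h_0=h_N=0$. Since $\nu r_x=s_{x+1}-s_x$ on $\cH$, we also have $\dot h_x=\phi_{x+1}-\phi_x$. The flips preserve $e_x$ and contribute $-2\gamma h_x$ to $\cL h_x$. The baths contribute $-\kappa p_1r_1$ to $\cL h_1$ and $-\kappa p_Nr_{N-1}$ to $\cL h_{N-1}$. A summation by parts gives \eqref{eq:LQ}, and \eqref{eq:dQ} is immediate.
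\end{proof}

We denote by $\av\cdot_\infty$ the average with covariance $\Pi_\infty$, and we define the diffusivity
\[
D=\frac1{8\gamma}\av{(r_{-1}+r_0)^2}_\infty=\frac1{4\pi\gamma}\int_{-\pi}^{\pi}\frac{\sin^2k\;dk}{\nu^2+4\sin^2(k/2)}>0 .
\]
In Fourier variables $\av{r_0^2+s_0^2}_\infty=1$. Therefore
\begin{equation}
\label{eq:eq}
\av{e_0}_\infty=1,\qquad \av{\phi_0}_\infty=4\gamma D,\qquad \av{p_xr_y}_\infty=0 .
\end{equation}
Because $A$ commutes with $\Pi$, the identity $\dot h_x=\phi_{x+1}-\phi_x$ shows that $\av{\phi_x}_\Pi$ does not depend on $x$. Taking $x$ in the middle of the chain, we get
\begin{equation}
\label{eq:eqb}
\av{\psi_\pm}_\Pi\longrightarrow4\gamma D\qquad(N\to\infty).
\end{equation}

\section{Self-averaging of the covariance}
\label{sec:self}

We fix $L>0$ and observe the chain over the diffusive time $t_N=Ln^2/D$. We write $\Av\xi=t_N^{-1}\int_{-t_N}^0\xi(t)\,dt$.

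\begin{definition}
Random variables $\xi_N$ are \emph{negligible} if $N^{-1}\log\PP(|\xi_N|>\delta)\to-\infty$ for every $\delta>0$. A uniformly bounded process $\xi_N(t)$ is \emph{small} if $\Av|\xi_N|$ is negligible. A uniformly bounded array $\xi_{N,x}(t)$ is small if $N^{-1}\sum_x|\xi_{N,x}|$ is small.
\end{definition}

Smallness is preserved by finite sums and by bounded factors, and $\xi$ is small if and only if $\xi^2$ is. We will use Bernstein's inequality for martingales \cite[Lemma 2.1]{vdg}. If a martingale $m$ starts from zero, has jumps at most $J$ and has predictable quadratic variation $V$, then
\begin{equation}
\label{eq:bern}
\PP\big(|m_t|\ge\delta,\ V_t\le v\big)\le2\exp\Big(-\frac{\delta^2}{2(v+J\delta)}\Big).
\end{equation}

\subsection{The fourth-order moment equation}

The fourth-order moments of the field are linear in $C\otimes C$. On the infinite chain their evolution is governed by
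\[
\cK M=[\bA,M]+\gamma\sum_y(\bS_yM\bS_y-M),\qquad \bA=A\otimes1+1\otimes A,\quad \bS_y=S_y\otimes S_y .
\]
Each entry of $\cK M$ involves finitely many entries of $M$. Let $\mathcal B$ be the set of symmetric operators on $\ell^2(\mathcal I)$ of norm at most $K$. It is compact for entrywise convergence.

\begin{prop}
\label{prop:liou}
Let $\mu$ be a probability measure on $\mathcal B$ and let $M=\int X\otimes X\,d\mu$. Assume that $M$ is translation invariant, that $\cK M=0$, and that $X\bn_y=0$ almost surely for all $y$. Then $X$ is almost surely a multiple of $\Pi_\infty$.
\end{prop}

In other words, the only homogeneous stationary fourth-order moments are those of mixtures of Gibbs measures.

\begin{proof}
We first show that $M$ commutes with each $\bS_y$. These operators are diagonal, with entries $\pm1$. For $\alpha,\beta\in\mathcal I^2$, let $d(\alpha,\beta)\le4$ be the number of $y$ for which the entries of $\bS_y$ at $\alpha$ and $\beta$ differ. The equation reads $[\bA,M]_{\alpha\beta}=2\gamma\, d(\alpha,\beta)M_{\alpha\beta}$. Set
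\[
E(\alpha)=\sum_\beta d(\alpha,\beta)M_{\alpha\beta}^2\le4K^4 .
\]
We multiply the equation by $M_{\alpha\beta}$ and sum over $\beta$. Since $M\bA M$ is antisymmetric,
\begin{equation}
\label{eq:E}
2\gamma E(\alpha)=\sum_{\alpha'}\bA_{\alpha\alpha'}(M^2)_{\alpha'\alpha}.
\end{equation}
If $\bA_{\alpha\alpha'}\ne0$, one index changes between a velocity and a non-velocity coordinate, so $d(\alpha,\alpha')=1$. For every $\beta$ we then have $d(\alpha,\beta)\ge1$ or $d(\alpha',\beta)\ge1$. By the Cauchy--Schwarz inequality,
\[
|(M^2)_{\alpha'\alpha}|\le K^2\big(E(\alpha)^{1/2}+E(\alpha')^{1/2}\big).
\]

Let $\eta(\alpha)=(1-|x-x'|/\ell)_+$, where $x,x'$ are the two sites of $\alpha$. We multiply \eqref{eq:E} by $\eta(\alpha)^2$ and sum over $\alpha$ modulo translations. Only $O(\ell)$ terms contribute. By the antisymmetry of $\bA$, the weight on the right can be replaced by $\frac12(\eta(\alpha)^2-\eta(\alpha')^2)$. Since $|\eta(\alpha)-\eta(\alpha')|\le1/\ell$, the sum $Z=\sum\eta^2E$ satisfies
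\[
Z\le \frac{K'}\ell\sum\eta E^{1/2}+\frac{K'}\ell\le K''\big(\ell^{-1/2}Z^{1/2}+\ell^{-1}\big).
\]
Letting $\ell\to\infty$ gives $E\equiv0$. Thus $M$ commutes with each $\bS_y$, and therefore with $\bA$.

The bounded antisymmetric operators $B$ such that $B\otimes1+1\otimes B$ commutes with $M$ form a Lie algebra. It contains $\frac12(A-S_yAS_y)=\bb_y\wedge\bp_y$. As $\bb_y\cdot\bb_{y+1}=-1$, we have
\begin{gather*}
[\bb_y\wedge\bp_y,\bb_{y+1}\wedge\bp_{y+1}]=\bp_y\wedge\bp_{y+1},\qquad
[\bb_y\wedge\bp_y,\bp_y\wedge\bp_x]=\bb_y\wedge\bp_x\quad(x\neq y),\\
[\bb_y\wedge\bp_x,\bb_{y'}\wedge\bp_x]=-\bb_y\wedge\bb_{y'} .
\end{gather*}
The algebra thus contains $\mathfrak{so}(V_k)$ for $V_k=\mathrm{span}\{\bp_y,\bb_y:|y|\le k\}$ and every $k$. So $M$ commutes with $O\otimes O$ for all $O\in SO(V_k)$. It follows that
\[
\int(v\cdot Xv')^2d\mu=(v\otimes v)\cdot M(v'\otimes v')
\]
takes the same value for all orthonormal pairs $v,v'$ in $\bigcup_kV_k$. This value is zero, because $\sum_j(v\cdot Xv_j)^2\le K^2$ for any orthonormal sequence $v_j$. Hence $\Pi_\infty X\Pi_\infty$ is almost surely a multiple of $\Pi_\infty$. The last assumption gives $X=\Pi_\infty X\Pi_\infty$.
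\end{proof}

\subsection{The covariance in the bulk}

For a finitely supported vector $v$, let $v_x$ be its translate by $x$. Matrices of the finite chain are extended by zero.

\begin{definition}
A uniformly bounded process of symmetric matrices $X(t)$ is \emph{locally Gibbsian} if the array
$v_x\cdot Xv'_x-X_x\,(v\cdot\Pi_\infty v')$, $1\le x\le N$, is small for all finitely supported $v,v'$.
\end{definition}

\begin{prop}
\label{prop:bulk}
Let $X=\Pi X\Pi$ be symmetric and adapted to the flips, with $\|X\|\le K$. Assume that $X$ jumps to $S_yXS_y$ when $p_y$ flips, and that between flips $\dot X=[A,X]+R$, where the trace norm of $R$ is at most $K$. Then $X$ is locally Gibbsian. In particular $C$ is locally Gibbsian.
\end{prop}

\begin{proof}
Let $X^{(x)}(t)\in\mathcal B$ be the translate of $X(t)$ that brings site $x$ to the origin. Let $\mu_N$ be its distribution when $(x,t)$ is uniform in $\{1,\dots,N\}\times[-t_N,0]$. This is a random measure, and $M_N$ is the corresponding tensor.

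Fix $\alpha,\beta$ and apply Dynkin's formula to the bounded process $N^{-1}\sum_x(X^{(x)}\otimes X^{(x)})_{\alpha\beta}$. The sites near the ends contribute $O(1/N)$ to the drift. So does $R$, because the absolute values of its entries along a diagonal sum to at most its trace norm. We get
\[
(\cK M_N)_{\alpha\beta}=O(1/N)+m/t_N ,
\]
where $m$ is a martingale increment with jumps $O(1/N)$ and predictable variation $O(t_N/N)$. By \eqref{eq:bern}, $\PP(|m|>\delta t_N)\le2e^{-cNt_N}$ with $c=c(\delta)>0$. So $(\cK M_N)_{\alpha\beta}$ is negligible. In addition, each entry of $M_N$ is translation invariant up to $O(1/N)$, and $\int(\bn_y\cdot Xv)^2d\mu_N=O(1/N)$ for every $y$ and every coordinate vector $v$.

The assumptions of Proposition \ref{prop:liou} say that countably many continuous functionals of $\mu$ vanish, and we have just shown that each of them is negligible at $\mu_N$. The conclusion implies that the continuous functional
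\[
\int\big|v\cdot Xv'-X_0\,(v\cdot\Pi_\infty v')\big|\,d\mu
\]
vanishes. The set of probability measures on $\mathcal B$ is compact. Hence, for each $\delta>0$, this functional is below $\delta$ as soon as finitely many of the former ones are below some $\delta'>0$. It is therefore negligible at $\mu_N$.
\end{proof}

\subsection{The covariance at the ends}

\begin{lemma}
\label{lem:ends}
For $v\in\{\bp_1,\br_1,\bs_1\}$ the process $|Cv-T_-\Pi v|$ is small. The symmetric statement holds at the right end, with $T_+$.
\end{lemma}

\begin{proof}
The process $\av{H(1-u)}_C$ is $O(N)$ and has no jumps. Its derivative is
\[
\frac1{2n}\sum_x\av{h_x}_C+\kappa(T_--C_1).
\]
The first term is small, by Proposition \ref{prop:bulk} and \eqref{eq:eq}. So $\Av(C_1-T_-)$ is negligible, and similarly $\Av(C_N-T_+)$. The process $\tr C^2$ is also $O(N)$ and has no jumps, and \eqref{eq:C} gives
\[
-\frac1{4\kappa}\frac{d}{dt}\tr C^2=|(C-T_-)\bp_1|^2+|(C-T_+)\bp_N|^2+T_-(C_1-T_-)+T_+(C_N-T_+).
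\]
Hence $|(C-T_-)\bp_1|$ and $|(C-T_+)\bp_N|$ are small.

Let $Y=C-T_-\Pi$. Between flips, $\dot Y=A_\kappa Y+YA_\kappa^T+2\kappa(T_+-T_-)\bp_N\bp_N^T$. Let $v,v'$ be two of the vectors $\bp_x,\bb_x$, with indices independent of $N$. A flip can only change the sign of $Yv\cdot Yv'$, and at most two sites do so. The drift of $Yv\cdot Yv'$ is therefore
\[
YA_\kappa^Tv\cdot Yv'+O(|Yv|).
\]
By \eqref{eq:bern}, the martingale part exceeds $\delta t_N$ with probability at most $2e^{-ct_N}$. Thus $\Av(YA_\kappa^Tv\cdot Yv')$ is negligible whenever $|Yv|$ is small.

Now $A_\kappa^T\bp_x=-\bb_x-\kappa\Gamma\bp_x$, and $A_\kappa^T\bb_x+\bp_{x+1}$ is a combination of $\bp_{x-1}$ and $\bp_x$. We start from $\bp_1$ and take in turn $(v,v')=(\bp_x,\bb_x)$ and $(\bb_x,\bp_{x+1})$. By induction, $|Y\bp_x|$ and $|Y\bb_x|$ are small for every fixed $x$. We conclude by \eqref{eq:loc}.
\end{proof}

\section{The diffusive regime}
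\label{sec:diff}

\subsection{The macroscopic equations}

We first collect what we need about the right-hand side of \eqref{eq:P}.

\begin{lemma}
\label{lem:var}
For $\lambda\in\cU$ the supremum in \eqref{eq:P} is attained at a unique profile $\theta_\lambda$, which solves
\begin{equation}
\label{eq:EL}
\frac{\theta''}{\theta'^2}+\frac{\lambda}{1-\lambda\theta}=0 .
\end{equation}
The map $\lambda\mapsto\theta_\lambda$ is real analytic from $\cU$ to $C^2[0,1]$. The derivative of $\cP$ at $\lambda$ is $b\mapsto\int b\rho_\lambda$, where $\rho_\lambda=\theta_\lambda/(1-\lambda\theta_\lambda)$.
\end{lemma}

\begin{proof}
Choose $T^*>T_+$ with $T^*\max\lambda<1$, and write $\theta=T^*e^\zeta/(1+e^\zeta)$. Up to a constant, the integrand in \eqref{eq:P} becomes
\[
\log\zeta'+\zeta-\log(1+e^\zeta)-\log\big(1+(1-\lambda T^*)e^\zeta\big),
\]
which is strictly concave in $(\zeta,\zeta')$. So an admissible solution of the Euler--Lagrange equation \eqref{eq:EL} is the unique maximizer, and the second variation there is negative definite. The linearized Dirichlet problem is then invertible. By the analytic implicit function theorem, the set of $\lambda$ for which a solution exists is open, and the solution is analytic on it.

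This set is also closed in $\cU$. Indeed $(\log\theta')'=-\theta'\lambda/(1-\lambda\theta)$, which bounds $\theta'$, $1/\theta'$ and $\theta''$ locally uniformly in $\lambda$. The set contains $0$, with $\theta_0=\bar T$, and $\cU$ is convex, so it equals $\cU$. The formula for the derivative follows because $\theta_\lambda$ is a critical point.
\end{proof}

\begin{lemma}
\label{lem:char}
Let $b\in C_c^\infty(0,1)$ and let $\sigma\ge0$ be small enough. There are smooth functions $\lambda(\tau,u)$ and $\rho(\tau,u)$ on $(-\infty,0]\times[0,1]$ such that
\begin{equation}
\label{eq:ham}
\partial_\tau\rho=\rho''-2(\rho^2\lambda')',\qquad \partial_\tau\lambda=-\lambda''-2\rho\lambda'^2,
\end{equation}
\begin{equation}
\label{eq:small}
\lambda|_{u=0,1}=0,\quad \rho|_{u=0}=T_-,\quad\rho|_{u=1}=T_+,\quad |\lambda|,|\lambda'|\le\frac1{32T_+},\quad 0<\rho\le2T_+ ,
\end{equation}
and such that $\lambda=\sigma b$ and $\rho=\rho_{\sigma b}$ at $\tau=0$.
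\end{lemma}

\begin{proof}
By \eqref{eq:EL}, the function $\theta_{\sigma b}-\bar T$ is smooth, is affine near the ends, and tends to zero in $C^3$ as $\sigma\to0$. Its odd $2$-periodic extension is smooth. Let $\cD=\partial_\tau+\partial_u^2$, and let $\theta$ solve $\cD\theta=0$ for $\tau\le0$, with $\theta(0,\cdot)=\theta_{\sigma b}$ and Dirichlet data $T_\pm$. This is a heat equation in reversed time. So $\theta-\bar T$ stays small in $C^3$, and $\theta''=0$ at the ends. Set
\[
k=1/\theta',\qquad \rho=\theta+\theta^2k'=(\theta^2k)'-\theta,\qquad \lambda=1/\theta-1/\rho .
\]
Then \eqref{eq:small} holds, and \eqref{eq:EL} gives the values at $\tau=0$.

We have $\cD k=2k'^2\theta'$ and $\cD\theta^2=2\theta'^2$. Hence $\cD(\theta^2k)=2\theta'(1+\theta k')^2=2\rho^2\theta'/\theta^2$, and $\cD\rho=2(\rho^2\theta'/\theta^2)'$. Since $\rho^2\lambda'=\rho'-\rho^2\theta'/\theta^2$, this is the first equation in \eqref{eq:ham}. Using $\theta''=-\theta'^2(\rho-\theta)/\theta^2$, we then obtain
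\[
\cD\lambda=\frac{2\theta'^2}{\theta^3}+\frac{\cD\rho}{\rho^2}-\frac{2\rho'^2}{\rho^3}
=-2\rho\Big(\frac{\theta'}{\theta^2}-\frac{\rho'}{\rho^2}\Big)^2=-2\rho\lambda'^2 . \qedhere
\]
\end{proof}

\subsection{The profile of the tilted covariance}

We now show that the tilted covariance follows the solution of \eqref{eq:ham}. Microscopic and macroscopic times are related by $\tau=Dt/n^2$.

\begin{prop}
\label{prop:prof}
Let $(\lambda,\rho)$ be a smooth solution of \eqref{eq:ham}--\eqref{eq:small}, and let $G^\circ=G(C,\widehat{H(\lambda)})$. For $b\in C^\infty_c(0,1)$, the random variable
\[
\frac1N\av{H(b)}_{G^\circ(0)}-\int_0^1b(u)\rho(0,u)\,du
\]
is negligible. Moreover, $N^{-1}\sum_x\EE\big[(C_x-\bar T(u_x))^2\big]\to0$.
\end{prop}

\begin{proof}
{\it Step 1: the $H^{-1}$ distance.} Let $f=Q(\lambda)$ and $G=G(C,\hat f)$. For large $N$ we have $\|G\|\le2T_+$ and $\|G-G^\circ\|=O(1/n)$. For $2\le x\le N-1$ define
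\[
w_x=\av{Q(\mathbf 1_x)}_G-\rho_x,\qquad \|w\|^2=\frac1n\sum_xw_x^2,
\]
where $\rho_x=\rho(\tau,u_x)$ and $\mathbf 1_x$ is the indicator of site $x$. The $w_x$ are uniformly bounded. Let $a$ solve $-n^2\Delta a=w$ with $a_1=a_N=0$, and set
\[
g=Q(a),\qquad W=G\hat gG,\qquad \Psi=\frac1{2n}\sum_xa_xw_x .
\]
The sequence $n\nabla a$ has mean zero and oscillation at most $\|w\|$. The smallest eigenvalue of $-n^2\Delta$ is at least $4$. Hence, for large $N$,
\begin{equation}
\label{eq:ab}
|a_x|\le\|w\|,\quad n|\nabla a_x|\le\|w\|,\quad \|W\|\le8T_+^2\|w\|,\quad 0\le\Psi\le\tfrac18\|w\|^2 .
\end{equation}

{\it Step 2: local structure of $G$ and $W$.} For a smooth function $c$, the matrix $\widehat{H(c)}$ is diagonal, commutes with every $S_y$, and has a commutator with $A$ of norm $O(1/n)$. By \eqref{eq:G}, the processes $G^\circ$ and $G^\circ\widehat{H(c)}G^\circ$ satisfy the assumptions of Proposition \ref{prop:bulk}. Thus $G$ is locally Gibbsian.

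By \eqref{eq:ab}, $a$ stays in a fixed bounded set of Lipschitz functions. For any $\delta>0$ it is therefore always within $\delta$, in the uniform norm, of one of finitely many smooth functions $c$. For that function, $\|W-G^\circ\widehat{H(c)}G^\circ\|\le K(\delta+1/n)$. So $W$ is locally Gibbsian too.

For $v\in\{\bp_1,\br_1,\bs_1\}$, the bound \eqref{eq:loc} gives $|\hat f\Pi v|+|\hat g\Pi v|=O(1/n)$. By Lemma \ref{lem:ends} and $G=C+G\hat fC$, the processes $|Gv-T_-\Pi v|$ and $|Wv|$ are small. The same holds at the right end. With \eqref{eq:eqb} we conclude that
\begin{equation}
\label{eq:bd}
\av{\psi_\pm}_G-4\gamma DT_\pm\quad\text{and}\quad\av{\psi_\pm}_W\quad\text{are small.}
\end{equation}

{\it Step 3: the drift of $\av g_G$ with $a$ frozen.} The forms $f$ and $g$ contain no term $p_1^2$ or $p_N^2$, and $\|\hat f\Gamma\|+\|\hat g\Gamma\|=O(1/n)$. Equation \eqref{eq:G} then gives, between flips,
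\[
\frac d{dt}\av g_G=\av{\cL_0g}_G+\av{(\partial_t+\cL_0)f}_W+O(n^{-2}).
\]
Let $f_y$ and $g_y$ be the matrices of $\delta_yf$ and $\delta_yg$. By \eqref{eq:dQ} they have rank at most two and norm $O(1/n)$. When $p_y$ flips, $\av g_G$ becomes $\av{g+\delta_yg}_{G(C,\hat f+f_y)}$. We have
\[
G(C,\hat f+f_y)=G+Gf_yG+Gf_yGf_yG+O(n^{-3})
\]
in trace norm. The jump of $\av g_G$ is therefore
\begin{equation}
\label{eq:jump}
\av{\delta_yg}_G+\av{\delta_yf}_W+\tfrac12\tr(g_yGf_yG)+\tfrac12\tr(f_yWf_yG)+O(n^{-3}),
\end{equation}
and its total drift is
\begin{equation}
\label{eq:drift}
\av{\cL g}_G+\av{(\partial_t+\cL)f}_W+\frac\gamma2\sum_y\big[\tr(g_yGf_yG)+\tr(f_yWf_yG)\big]+O(n^{-2}).
\end{equation}

By Lemma \ref{lem:Q}, this expression involves only local entries of $G$ and $W$, which Step 2 allows us to replace by their Gibbs values. Let $B_y$ be the matrix of $p_y(r_{y-1}+r_y)$. For interior $y$, and up to $O(n^{-2})$,
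\[
f_y=\frac{\lambda'(u_y)}{2\gamma n}B_y,\qquad g_y=\frac{\nabla a_y}{2\gamma}B_y .
\]
Moreover $\frac12\tr(B_y\Pi_\infty B_y\Pi_\infty)=8\gamma D$. Using \eqref{eq:eq} and \eqref{eq:bd}, we find that $n/D$ times \eqref{eq:drift} equals, up to a small process,
\begin{align}
\nonumber
&\frac1n\sum_x\Big[n^2\Delta a_x\,G_x+2\lambda'\,n\nabla a_x\,G_x^2+W_x\big(\partial_\tau\lambda+\lambda''+2G_x\lambda'^2\big)\Big]\\
\label{eq:d1}
&\qquad+n\nabla a_1\,T_--n\nabla a_{N-1}\,T_+ .
\end{align}
Here the sum is over interior sites, and $\lambda$ and its derivatives are evaluated at $u_x$. On the other hand, \eqref{eq:ham} and a summation by parts show that $n^{-1}\sum_xa_x\partial_\tau\rho_x$ equals, up to $O(1/n)$,
\begin{equation}
\label{eq:d2}
\frac1n\sum_x\Big[n^2\Delta a_x\,\rho_x+2\lambda'\,n\nabla a_x\,\rho_x^2\Big]+n\nabla a_1\,T_--n\nabla a_{N-1}\,T_+ .
\end{equation}
The array $G_x-\rho_x-w_x$ is small by \eqref{eq:eq}, and $\partial_\tau\lambda+\lambda''=-2\rho\lambda'^2$. Up to a small process, the difference of \eqref{eq:d1} and \eqref{eq:d2} is thus
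\begin{equation}
\label{eq:d3}
\frac1n\sum_x\Big[-w_x^2+2\lambda'\,n\nabla a_x\,(G_x+\rho_x)w_x+2\lambda'^2W_xw_x\Big]
\le\Big(-1+\frac14+\frac1{64}\Big)\|w\|^2\le-\frac12\|w\|^2,
\end{equation}
where we used \eqref{eq:small} and \eqref{eq:ab}.

{\it Step 4: the jumps of $\Psi$.} Let $d$ be the jump of $w$ when $p_y$ flips. The jump of $\Psi$ is $n^{-1}$ times \eqref{eq:jump}, plus the quadratic term
\[
\frac1{2n^3}\,d\cdot(-\Delta)^{-1}d=\frac1{2n^3}\sup\Big\{(c\cdot d)^2:\ c_1=c_N=0,\ \sum_x(\nabla c_x)^2=1\Big\}.
\]
Let $\varepsilon_y$ be the sum of the absolute values of the averages of $p_yr_{y-1}$ and $p_yr_y$ with respect to $G$ and to $W$. This array is small.

For $c$ as above, $c\cdot d$ is the jump of $\av{Q(c)}_G$, and $\max|c_x|\le n^{1/2}$. Since $G(C,\hat f+f_y)-G$ has trace norm $O(1/n)$, we get $|c\cdot d|\le K(\varepsilon_y+n^{-1/2})$. The quadratic term is thus at most $Kn^{-3}(\varepsilon_y^2+1/n)$. After summation over $y$, its contribution to the drift of $\Psi$ per unit of $\tau$ is small.

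By \eqref{eq:jump}, the whole jump of $\Psi$ is at most $Kn^{-2}(\varepsilon_y+1/n)$ in absolute value. Let $m$ be the martingale part of $e^\tau\Psi$ on $[-t_N,0]$. Its jumps are $O(n^{-2})$, and its predictable variation is at most $\xi_N/n$ with $\xi_N$ negligible. For all $\delta,\delta'>0$, inequality \eqref{eq:bern} gives
\[
\limsup_{N\to\infty}\frac1N\log\PP\big(|m|>\delta,\ \xi_N\le\delta'\big)\le-\frac{\delta^2}{2\delta'} .
\]
Letting $\delta'\to0$ shows that $m$ is negligible.

{\it Step 5: conclusion.} By Steps 3 and 4, the drift of $\Psi$ per unit of $\tau$ is at most $-\frac12\|w\|^2$ plus a small process. With $\Psi\le\frac18\|w\|^2$ we obtain
\begin{equation}
\label{eq:fin}
\Psi(0)+\frac14\int_{-L}^0e^\tau\|w\|^2d\tau\le Ke^{-L}+\text{negligible},
\end{equation}
where $K$ does not depend on $L$. Since $L$ is arbitrary, $\Psi(0)$ is negligible. The first claim follows from
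\[
\Big|\frac1n\sum_xb_xw_x\Big|\le\|b'\|_\infty(2\Psi)^{1/2}
\]
and from $\av{Q(b)}_G-\av{H(b)}_{G^\circ}=O(1)$.

For the second claim take $\lambda\equiv0$ and $\rho=\bar T$. Then $G=C$ and $w$ is stationary and bounded, so \eqref{eq:fin} gives $\EE\|w\|^2\to0$. It remains to recall that the array $C_x-\bar T(u_x)-w_x$ is small.
\end{proof}

\subsection{Extraction of the free energy}

We can now state the main result. It says more than Conjecture \ref{conj}, since the limit is already reached for a single realization of the medium.

\begin{theorem}
\label{thm:main}
Let $\nu\ge0$, $\gamma,\kappa>0$ and $0<T_-<T_+$. For every $\lambda\in\cU$, the random variable
\[
\frac1N\log\EE\big[e^{H(\lambda)}\,\big|\,\mathrm{flips}\big]-\cP(\lambda)
\]
is negligible, and \eqref{eq:P} holds. Thus Conjecture \ref{conj} is true.
\end{theorem}

\begin{proof}
Let $F_N(\lambda)$ be the first term, and consider first $b\in C_c^\infty(0,1)\cap\cU$. By \eqref{eq:det}, for $0\le\sigma\le1$,
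\begin{equation}
\label{eq:spec}
F_N(\sigma b)=-\int\log(1-\sigma\omega)\,\mathfrak m_N(d\omega),
\end{equation}
where $\mathfrak m_N$ is $1/(2N)$ times the eigenvalue counting measure of $C^{1/2}\widehat{H(b)}C^{1/2}$. It has mass at most $3/2$, and it is supported in $[-T_+\|b\|_\infty,T_+\max b]\subset(-\infty,1)$. The measures with these two properties form a compact set. For each of them the integral in \eqref{eq:spec} is analytic in $\sigma\in[0,1]$. So is $\cP(\sigma b)$, by Lemma \ref{lem:var}, and both vanish at $\sigma=0$.

By Lemma \ref{lem:var}, Lemma \ref{lem:char} and Proposition \ref{prop:prof}, the difference $\partial_\sigma F_N(\sigma b)-\partial_\sigma\cP(\sigma b)$ is negligible for every sufficiently small $\sigma$. If a measure makes this difference vanish at all small rational $\sigma$, then the two analytic functions coincide on $[0,1]$. By compactness, for each $\delta>0$ it suffices that the difference be below some $\delta'$ at finitely many such points to ensure that $|F_N(b)-\cP(b)|<\delta$. Hence $F_N(b)-\cP(b)$ is negligible.

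On the convex set $\{-K\le\lambda\le(1-\delta)/T_+\}$ the tilted covariance is uniformly bounded. So $F_N$ is Lipschitz there for the norm $N^{-1}\sum_x|\lambda_x|$, uniformly in $N$ and in the flips. The functional $\cP$ is Lipschitz there for the $L^1$ norm. The first claim therefore extends by approximation to all $\lambda\in\cU$. Finally $F_N(\lambda)$ is uniformly bounded and $\EE[e^{H(\lambda)}]=\EE[e^{NF_N(\lambda)}]$. An event of superexponentially small probability does not contribute to this expectation, and \eqref{eq:P} follows.
\end{proof}

The next result gives the probability of an atypical profile. Let $\pi_N=N^{-1}\sum_xe_x\delta_{u_x}$, viewed in the space of measures on $[0,1]$ with the weak topology.

\begin{corollary}
\label{cor:ld}
Let $\rho=\rho_\lambda$ with $\lambda\in\cU$. As the open neighborhood $O$ shrinks to $\rho\,du$, the lower and upper limits of $N^{-1}\log\PP(\pi_N\in O)$ both converge to $-I(\rho)$. These profiles include a neighborhood of $\bar T$ in $C[0,1]$.
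\end{corollary}

\begin{proof}
We have $\rho/\theta-1-\log(\rho/\theta)\ge\lambda\rho+\log(1-\lambda\theta)$, with equality when $\rho=\theta/(1-\lambda\theta)$. Hence $I(\rho_\lambda)=\int\lambda\rho_\lambda-\cP(\lambda)$.

Consider the stationary law tilted by $e^{H(\lambda)}$. For a continuous $b$ and small $|\sigma|$, the limiting scaled logarithmic generating function of $H(b)$ is $\cP(\lambda+\sigma b)-\cP(\lambda)$. It is differentiable at $\sigma=0$, with derivative $\int b\rho_\lambda$. By Chebyshev's inequality the tilted probability of $\{\pi_N\in O\}$ tends to one. If $O$ is small enough, $H(\lambda)/N$ is arbitrarily close to $\int\lambda\rho_\lambda$ on this event. Removing the tilt gives both limits.

By \eqref{eq:EL}, the derivative of $\lambda\mapsto\rho_\lambda$ at zero is
\begin{equation}
\label{eq:cov}
b\longmapsto\bar T^2b+(T_+-T_-)^2(-\partial_u^2)^{-1}b,
\end{equation}
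with Dirichlet conditions. This is an injective compact perturbation of an isomorphism of $C[0,1]$, so the inverse function theorem applies.
\end{proof}

\begin{corollary}
\label{cor:lte}
Let $\varphi$ be a bounded continuous function of finitely many coordinates, let $\varphi_x$ be its translate by $x$, and let $\EE_T$ be the Gibbs expectation at temperature $T$. Then
\[
\frac1N\sum_x\big|\EE[\varphi_x]-\EE_{\bar T(u_x)}[\varphi]\big|\longrightarrow0,
\]
where the sum is over the sites for which $\varphi_x$ is defined.
\end{corollary}

\begin{proof}
By Propositions \ref{prop:bulk} and \ref{prop:prof} and by stationarity, each entry of $C$ near $x$ approaches the corresponding entry of $\bar T(u_x)\Pi_\infty$, in mean over $x$ and the flips. The Gaussian expectation of $\varphi$ is uniformly continuous on bounded sets of covariances.
\end{proof}

\begin{remark}
\label{rem:var}
The compactness argument in the proof of Theorem \ref{thm:main} also applies to the second derivative of \eqref{eq:spec} at $\sigma=0$. With \eqref{eq:cov} it shows that, for $b\in C_c^\infty(0,1)$ and up to a negligible error,
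\[
\frac1N\mathrm{Var}\big(H(b)\,\big|\,\mathrm{flips}\big)=\int b^2\bar T^2\,du+(T_+-T_-)^2\iint b(u)b(u')\big(\min(u,u')-uu'\big)\,du\,du' .
\]
The last term is the long-range correlation expected in a diffusive steady state \cite{spohn,bkll}.
\end{remark}

\section{Summary and Concluding Remarks}
\label{sec:con}

We have shown that the stationary energy profile of the velocity-flip chain has the generating function \eqref{eq:P}. The microscopic parameters enter only through the diffusivity $D$, which sets the time scale and disappears from the result. No assumption of frequent flips or weak coupling is made.

The result has a simple informal interpretation. Given the flips, the chain is a Gaussian speckle field with covariance $C$. Locally this field looks thermal. The entries of $C$ between distant sites are expected to be of order $N^{-1/2}$, with random signs, so they are invisible in the mean covariance. By the Gaussian summation rule, however, the energy covariance involves their squares, and these add up to the nonlocal term of Remark \ref{rem:var}. The higher cumulants arise in the same way from longer cyclic products of entries. This is the mechanism of \cite{gs18}, where a field covariance that cannot be seen in the mean intensity is recovered from intensity correlations.

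We finally indicate what is not proved here. The functional \eqref{eq:I} is not convex \cite{bgl}, so a generating function cannot determine it everywhere, and Corollary \ref{cor:ld} covers only the profiles $\rho_\lambda$. Corollary \ref{cor:lte} is averaged over the position. Remark \ref{rem:var} concerns the conditional variance, and an unconditional central limit theorem would need a finer estimate of the conditional mean. Lastly, the linearity of the forces is essential, and the method says nothing about anharmonic chains.

\end{document}
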